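# On the critical temperature of multilayered superconductors with interlayer energy savings and thermal fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramallo's Ginzburg-Landau functional for cuprates with interlayer energy savings is studied with all thermal fluctuations of the order parameter included. For any number $N$ of planes per cell, we prove that $T_c$ equals its one-loop value within an error bound that is uniform in the Josephson couplings. The law $T_c(N)-T_c(1)\propto1-1/N$ then acquires a second contribution, logarithmic in the ratio of these couplings, which survives when no energy is saved. The main new tool is an infrared bound that needs mirror planes only between cells.

## 1. Introduction

Along a homologous series of cuprates, the optimal critical temperature grows with the number $N$ of CuO$_2$ planes per cell, roughly as $1-1/N$ for $N\le3$. This growth has been attributed to interlayer savings of Coulomb energy [2] or, in the interlayer tunneling (ILT) model, of kinetic energy [3]. Ramallo [1] described both with one Ginzburg-Landau (GL) functional. It contains intra- and extra-cell Josephson couplings $\gamma_{\rm int},\gamma_{\rm ext}$ and savings $\delta_{\rm int},\delta_{\rm ext}$, with $\delta=2\gamma$ for ILT. At mean-field level he obtained
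$$\ln\frac{T_c(N)}{T_c(1)}=\Big(1-\frac1N\Big)(\delta_{\rm int}-\delta_{\rm ext}),\tag{1}$$
together with limits on the ILT gain for $N=1,2$.

Interlayer coupling can also raise $T_c$ by suppressing fluctuations. This has been studied in phase-only models, by simulation and by approximate methods [4,5]. Layered GL functionals have been treated in the Hartree [6] and Gaussian [7] approximations, and the isotropic critical point by perturbation theory matched to simulations [8]. Those approximations are uncontrolled at $T_c$.

The rigorous route to long-range order near the transition is the infrared bound [9]. It needs a mirror plane across every bond, and so it fails for $N\ge3$. The methods of [10] avoid mirrors, but they work at low temperature and do not locate $T_c$.

In this work we locate the true $T_c$ of the functional of [1] for every $N$. In a regime specified below, eq. (1) is replaced by
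$$\ln\frac{T_c(N)}{T_c(1)}\simeq\Big(1-\frac1N\Big)\Big[\delta_{\rm int}-\delta_{\rm ext}+2\,{\rm Gi}\,\ln\frac{\gamma_{\rm int}}{\gamma_{\rm ext}}\Big],\tag{2}$$
where Gi is the Levanyuk-Ginzburg number of one plane. To our knowledge, both eq. (2) and the two-sided control of $T_c$ for general $N$ are new.

## 2. A preliminary one-loop argument leading to eq. (2)

This section is heuristic. At one loop, a fluctuation mode with interlayer energy $\omega$ lowers $\ln T_c$ by $2{\rm Gi}\ln(\text{cutoff}/\omega)$. One must therefore average $\ln\omega$ over the $N$ interlayer bands. By Thouless's formula [11], this average equals the mean of $\ln\gamma$ over the bonds of a cell. A fraction $1-1/N$ of those bonds are intra-cell, which gives eq. (2).

The difficulty is that the higher loops diverge at $T_c$. We now control them.

## 3. The fluctuating GL functional and its critical temperature

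We cut off the in-plane fluctuations with a square lattice of spacing $\xi_{ab}(0)$. Sites are $x=(r,z)$, with $r\in(\mathbb Z/L)^2$, $z\in\mathbb Z/NL$ and $L$ even. After rescaling the order parameter, the Boltzmann weight of the functional of [1] is $e^{-S}$, with
$$S=\sum_x\Big[|\nabla_r\psi_x|^2+\varepsilon|\psi_x|^2+\frac g2|\psi_x|^4\Big]+\sum_{r,z}\Big[\gamma_z|\psi_{r,z+1}-\psi_{r,z}|^2-\frac{\delta_z}2\big(|\psi_{r,z}|^2+|\psi_{r,z+1}|^2\big)\Big].$$
The bond $(z,z+1)$ is extra-cell when $N$ divides $z$, and intra-cell otherwise. In the notation of [1], $\varepsilon=\ln(T/T_{c\|})$ and $g=4\pi{\rm Gi}=bk_BT/a_0^2\xi_{ab}^2(0)$. As usual, we hold $g$ constant and neglect gauge-field fluctuations.

Write the interlayer quadratic form as $h-\varepsilon_{\rm MF}$, where $h$ has lowest eigenvalue zero. Then $\varepsilon_{\rm MF}$ is the mean-field transition point. Let $u$ be the positive periodic null vector of $h$, normalized by $\sum_{j=1}^Nu_j^2=1$. For any periodic quantity put $\bar a=\sum_ju_j^2a_j$.

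Let $K=-\Delta+h$, with $\Delta$ the in-plane Laplacian, and let $t=\varepsilon_{\rm MF}-\varepsilon$. The quadratic part of $S$ is then $K-t$. The Gaussian densities are
$$\rho_j^0(\mu)=\int_{[-\pi,\pi]^3}\frac{d^2k\,d\kappa}{(2\pi)^3}\,\big[\hat k^2+h(\kappa)+\mu\big]^{-1}_{jj},\qquad \rho_j^0=\rho_j^0(0).$$
Here $\hat k^2=\sum_a(2-2\cos k_a)$, and $h(\kappa)$ is the $N\times N$ Bloch matrix.

For the interacting model define
$$G(x,y)=\langle\psi_x\psi_y^*\rangle,\qquad\rho_x=G(x,x),\qquad M_L=L^{-6}\sum_{x,y}G(x,y).$$
The pair susceptibility is $L^3M_L$, and long-range order means $\liminf M_L>0$. We let $\varepsilon_c$ denote either the point where the susceptibility ceases to be bounded in $L$ or the point where order sets in. All our bounds hold for both.

Finally, put
$$\Lambda=\ln\frac{e}{g\gamma_{\rm ext}},\qquad\lambda=\frac{g\Lambda^2}{\gamma_{\rm ext}},\qquad E=\ln(1+\sqrt\lambda).$$

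**Main result.** *Fix $N\ge1$ and $D\ge0$. There are constants $c_0,C>0$, depending only on $N$ and $D$, such that if*
$$0<\gamma_{\rm ext}\le\gamma_{\rm int}\le1,\quad|\delta_{\rm int}-\delta_{\rm ext}|\le D\gamma_{\rm int},\quad0<g\le1,\quad g\Lambda^2\le c_0\gamma_{\rm int},\tag{3}$$
*then*
$$\big|\varepsilon_c-(\varepsilon_{\rm MF}-2g\bar\rho^0)\big|\le CgE.\tag{4}$$

For $\lambda\le1$ the error is $O(g^{3/2}\Lambda/\gamma_{\rm ext}^{1/2})$. For larger $\lambda$ it grows only as $g\ln\lambda$.

Below, $c$ and $C$ denote positive constants depending only on $N$ and $D$, and $o(1)$ refers to $L\to\infty$. The constant $c_0$ is chosen last; making it small makes $\Lambda$ large. We shall use
$$c\min(1,\sqrt\lambda)\le E\le C\Lambda,\qquad g^2\Lambda^2/\gamma_{\rm int}\le g\min(1,\lambda)\le CgE.\tag{5}$$
For matrices, $\le$ compares quadratic forms and $\preceq$ compares entries.

### 3.1 The interlayer spectrum

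Since $\varepsilon_{\rm MF}\le\max_j(\delta_{j-1}+\delta_j)/2$, the diagonal entries of $h$ are at most $(2+D)\gamma_{\rm int}$. The equation $hu=0$ then makes neighboring $u_j$ in a cell comparable, so $u_j\ge c$. We also have the identity
$$\langle uf,h\,uf\rangle=\sum_z\gamma_zu_zu_{z+1}|f_{z+1}-f_z|^2.$$
It gives $h(\kappa)\ge c\gamma_{\rm ext}\kappa^2$ for $|\kappa|\le\pi$. Integrating over $k$ and $\kappa$,
$$0\le\rho_j^0-\rho_j^0(\mu)\le C\ln\big(1+\sqrt{\mu/\gamma_{\rm ext}}\big),\qquad\rho_j^0\le C\Lambda.\tag{6}$$

Let $V$ be a periodic potential with $\bar V=0$. In each cell,
$$\Big|\sum_ju_j^2V_j|f_j|^2\Big|\le\|V\|\big(\max|f_j|^2-\min|f_j|^2\big)\le C\|V\|\Big(\sum_j|f_j|^2\sum_{j<N}|f_{j+1}-f_j|^2\Big)^{1/2}.$$
Only intra-cell differences appear, so the same identity yields
$$h+V\ge\tfrac12h-C_1\|V\|^2/\gamma_{\rm int}.\tag{7}$$

### 3.2 Known inequalities

*Ginibre's inequalities* [12] state that $G(x,y)$ and $\langle|\psi_x|^{2p}\rangle$ are positive and decrease when $\varepsilon$ is raised at any site.

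*The random-walk representation* [13] states that
$$\langle\psi_y^*F\rangle=\sum_x\int dp_{yx}(\tau)\,\langle\partial F/\partial\psi_x\rangle_\tau .$$
Here $dp_{yx}$ is a positive measure, of mass $G(x,y)$, on the local times $\tau_w$ of walks from $y$ to $x$. The average $\langle\cdot\rangle_\tau$ has $\varepsilon$ replaced by $\varepsilon+g\tau_w$ at each site $w$. Splitting a walk at $w$ gives
$$\int dp_{yx}\,\tau_w=\int dp_{yw}\,G_\tau(w,x)\le G(y,w)G(w,x).$$

We recall how the skeleton inequalities of [14] follow, in order to fix the constants. Taking monomials for $F$ and using Ginibre's inequalities gives
$$\langle|\psi_x|^{2p}\rangle\le p!\,\rho_x^p,\qquad{\rm Cov}_\tau(|\psi_x|^2,|\psi_w|^2)\le G(x,w)^2.\tag{8}$$
Integrating the second bound along $s\tau$, $0\le s\le1$, gives
$$0\le\rho_x-\langle|\psi_x|^2\rangle_\tau\le g\sum_w\tau_wG(x,w)^2.$$
Moreover, $\langle|\psi_x|^2\psi_x\psi_y^*\rangle=2\int dp_{yx}\langle|\psi_x|^2\rangle_\tau$. Integration by parts gives
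$$[(K-t)G](x,y)+g\langle|\psi_x|^2\psi_x\psi_y^*\rangle=\mathbb 1(x,y).$$
With $H=K-t+2g\rho$, and with $G^{\circ3}$ the entrywise cube, we obtain
$$(K-t)G\preceq\mathbb 1,\qquad\mathbb 1\preceq HG\preceq\mathbb 1+2g^2G^{\circ3}G.\tag{9}$$

A symmetric matrix with nonpositive off-diagonal entries is positive definite exactly when it maps some positive vector to a positive vector. Its inverse then has nonnegative entries. Hence (9) makes $H$ positive definite, and testing $H$ on $u$ gives the second of the relations
$$H^{-1}\preceq G,\qquad t<2g\bar\rho.\tag{10}$$

*Gaussian domination* [9] states that
$$\Big\langle\Big|\sum_eJ_ef_e\nabla_e\psi\Big|^2\Big\rangle\le\sum_eJ_e|f_e|^2,\tag{11}$$
for any function $f$ supported on bonds that cross a mirror plane, $J_e$ being their couplings. This covers the in-plane and the extra-cell bonds.

## 4. Upper limit for $T_c$

We use a continuity argument of the type introduced in [14]. Write
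$$H=K+m^2+V,\qquad m^2=2g\bar\rho-t,\qquad V=2g(\rho-\bar\rho).$$
Let $m_0^2=AgE$, with $A\ge1$ to be fixed. Let $t_L\le\infty$ be the first value of $t$, coming from $-\infty$, at which $m^2=m_0^2$. For $t\le t_L$ we follow the continuous function
$$\Omega=2g^2\|G^{\circ3}\|+C_1(2g\rho_{\max})^2/\gamma_{\rm int}.$$
By (9), $\Omega\to0$ as $t\to-\infty$.

Suppose that $\Omega\le m_0^2/2$. Then (7) gives $H-2g^2G^{\circ3}\ge(K+m_0^2)/2$. Let $X$ be the inverse of the left side. By (9),
$$G\preceq X,\qquad X\le2(K+m_0^2)^{-1}.\tag{12}$$
In particular, $\rho_{\max}\le C\Lambda$ for large $L$.

Each entry of the Bloch matrix of $X$ is at most $2/(\hat k^2+c\gamma_{\rm ext}\kappa^2+m_0^2)$ in modulus. The Hausdorff-Young inequality therefore gives, for large $L$,
$$\|G^{\circ3}\|\le\max_x\sum_wX(x,w)^3\le C\Big[\int\frac{d^2k\,d\kappa}{(\hat k^2+\gamma_{\rm ext}\kappa^2+m_0^2)^{3/2}}\Big]^2\le C\min\Big\{\frac1{gE},\frac{\Lambda^2}{\gamma_{\rm ext}}\Big\}.$$
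The last step uses $m_0^2\ge gE\ge cg^{3/2}$.

Take the first entry of the minimum if $\lambda\ge1$ and the second otherwise. With (5), we find $\Omega\le C_2gE$, where $C_2$ does not depend on $A$. Choose $A=\max(1,4C_2)$. Then $\Omega\le m_0^2/2$ implies $\Omega\le m_0^2/4$. By continuity, (12) holds for all $t\le t_L$, and there $L^3M_L\le2N/m_0^2$.

If $t_L$ is finite, then at $t=t_L$
$$H\le K+m_0^2+2g\rho_{\max}\le K+g\Lambda^2,$$
because $m_0^2+2g\rho_{\max}\le Cg\Lambda$ and $\Lambda$ is large. Equations (10) and (6) give $\bar\rho\ge\bar\rho^0-CE-o(1)$. Hence
$$t_L=2g\bar\rho-m_0^2\ge2g\bar\rho^0-CgE-o(1).$$
The susceptibility is thus bounded for $t<2g\bar\rho^0-CgE$. This is the upper limit in (4).

## 5. An infrared bound for cells with any number of planes

Let $F_n(r)=\sum_{j=1}^N\psi_{r,nN+j}$ be the sum over cell $n$, and write
$$f(r,n)=\langle F_n(r)F_0(0)^*\rangle=\sum_{k,\kappa}\nu(k,\kappa)e^{i(k\cdot r+\kappa n)}.$$
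The weights $\nu$ are nonnegative, and $\nu(0,0)=M_L$. Throughout this section we assume
$$|t|\le\gamma_{\rm int},\qquad g\rho_{\max}(\rho_{\max}+\Lambda)\le\gamma_{\rm int}.\tag{13}$$
We shall prove that, uniformly under (13) and for each $s\ge\sqrt g$,
$$\nu(|k|\le s)\le M_L+C\ln\big(1+s/\sqrt{\gamma_{\rm ext}}\big)+o(1).\tag{14}$$
The idea is to carry the bound (11) from an extra-cell bond into the cell, one plane at a time.

### 5.1 Folding

Let $\theta$ be the reflection $z\mapsto1-z$. On the half $1\le z\le NL/2$ we use sum and difference fields, as in the monotonicity theorems of [15]:
$$\sigma_x=\frac{\psi_x+\psi_{\theta x}}{\sqrt2},\qquad\eta_x=\frac{\psi_x-\psi_{\theta x}}{i\sqrt2},\qquad R_x=|\sigma_x|^2+|\eta_x|^2.$$
The bonds within the half remain ferromagnetic for both $\sigma$ and $\eta$. Each mirror bond contributes $2\gamma_{\rm ext}|\eta|^2$. The quartic term becomes
$$\tfrac g2\big[\tfrac12R^2+|\sigma|^2|\eta|^2-{\rm Re}(\sigma^{*2}\eta^2)\big].$$
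Given all the moduli $|\sigma_x|$ and $|\eta_x|$, the weight of the phases is therefore the exponential of a sum of cosines with nonnegative coefficients. So *every monomial in the fields and their conjugates has a nonnegative conditional expectation*. In particular,
$$\Gamma_{zz'}(r)=\langle\eta_{r,z}\eta^*_{0,z'}\rangle=G((r,z),(0,z'))-G((r,1-z),(0,z'))\ge0.$$
Applying (11) to one plane of extra-cell bonds gives
$$\sum_r\Gamma_{11}(r)\le1/(2\gamma_{\rm ext}).\tag{15}$$

### 5.2 Propagation into the cell

Consider the identity $\langle\eta_y^*\,\partial S/\partial\eta_x^*\rangle=\mathbb 1(x,y)$, with $x=(r,z)$, $y=(0,z')$ and $1\le z<N$. Its cubic term is
$$\tfrac g2\big\langle[(R_x+|\sigma_x|^2)\eta_x-\sigma_x^2\eta_x^*]\,\eta_y^*\big\rangle .$$
By conditional positivity, for any $B\ge0$ this is at most
$$g\langle R_x\eta_x\eta_y^*\rangle\le gB\,\Gamma_{zz'}(r)+g\big\langle R_x|\eta_x||\eta_y|\,;\,R_x>B\big\rangle .$$
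Equation (8) implies $\langle e^{R_x/4\rho_{\max}}\rangle\le2$. By the Schwarz inequality, the last term is at most $Cg\rho_{\max}^2e^{-B/8\rho_{\max}}$.

Take $\gamma_{\rm ext}^{-1/2}\le\ell\le L$, and put $B=16\rho_{\max}\ln\ell$ and $\Theta=1+\Lambda^{-1}\ln\ell$. We solve the identity for the term on plane $z+1$. The source and the term on plane $z-1$ have favorable signs and can be dropped. Using (13),
$$\gamma_{\rm int}\Gamma_{z+1,z'}\le(-\Delta+C\gamma_{\rm int}\Theta)\Gamma_{zz'}+C\gamma_{\rm int}\ell^{-2}\tag{16}$$
at every $r$.

Let $P=(1-\ell^2\Delta)^{-1}$. It has a nonnegative kernel of total mass one, and $-\Delta P=\ell^{-2}(1-P)$. Put $\Gamma^{(p)}_{zz'}=(P^p\Gamma_{zz'})(0)$, which is symmetric in $z$ and $z'$. Applying $P^{p+1}$ to (16), and using $\ell^{-2}\le\gamma_{\rm int}$, gives
$$\Gamma^{(p+1)}_{z+1,z'}\le\Gamma^{(p)}_{zz'}+C\Theta\,\Gamma^{(p+1)}_{zz'}+C\ell^{-2}.$$
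For $p\ge2$ the kernel of $P^p$ is at most $L^{-2}\sum_k(1+\ell^2\hat k^2)^{-2}\le C\ell^{-2}$. So (15) gives $\Gamma^{(p)}_{11}\le C/(\gamma_{\rm ext}\ell^2)$. Induction on $z+z'$ now yields
$$\Gamma^{(p)}_{zz'}\le\frac{C\,\Theta^{z+z'-2}}{\gamma_{\rm ext}\ell^2}\qquad(1\le z,z'\le N,\quad p\ge z+z').\tag{17}$$

### 5.3 From one cell to many

Define
$$\phi(n)=\sum_{k,\kappa}\nu(k,\kappa)\,(1+\ell^2\hat k^2)^{-2N}(1-\cos n\kappa).$$
Since $f(r,0)-f(r,-1)=\sum_{z,z'\le N}\Gamma_{zz'}(r)$, eq. (17) gives $\phi(1)\le C\Theta^{2N}/(\gamma_{\rm ext}\ell^2)$.

Reflection positivity under $\theta$, applied to the in-plane Fourier components of $F_i-F_{i+2}$, gives
$$\phi(2i+1)-2\phi(2i+3)+\phi(2i+5)\le0\qquad(0\le i\le L/2-3).$$
Thus $\phi$ is concave on the odd integers from $1$ to $L-1$. In addition, $\phi(3)\le9\phi(1)$ and $\phi(n+1)\le2\phi(n)+2\phi(1)$. With periodicity, these facts give $\phi(n)\le Cn\phi(1)$ for all $n\ge1$.

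The mean of $1-\cos n'\kappa$ over $n'=1,\dots,n$ is at least $c$ when $1/n\le|\kappa|\le\pi$. Therefore
$$\nu\big(|k|\le1/\ell,\ |\kappa|\ge1/n\big)\le\frac{Cn\,\Theta^{2N}}{\gamma_{\rm ext}\ell^2}.\tag{18}$$

The in-plane case of (11) gives $\nu(k,\kappa)\le N/(L^3\hat k^2)$ for $k\ne0$. Hence any dyadic shell $1/2\ell<|k|\le1/\ell$ has weight at most $C$. The part of it with $|\kappa|\le1/n$ has weight at most $C(1/n+1/L)$.

Now set
$$\ell_0=\max(1/s,\gamma_{\rm ext}^{-1/2}),\qquad\ell_i=2^i\ell_0,\qquad n_i=\lceil\ell_i\sqrt{\gamma_{\rm ext}}\,\rceil .$$
Since $\ln\ell_0\le\Lambda$, we have $\Theta\le C(1+i)$ at $\ell=\ell_i$. The nonzero modes with $|k|\le s$ fall into three groups.

- Those with $|k|>1/\ell_0$ occur only if $s>\sqrt{\gamma_{\rm ext}}$. They occupy at most $C\ln(1+s/\sqrt{\gamma_{\rm ext}})$ shells, each of weight at most $C$.
- The other modes with $k\ne0$ lie in shells $1/\ell_{i+1}<|k|\le1/\ell_i$ with $\ell_i\le L$. Split each shell at $|\kappa|=1/n_i$, and use the in-plane bound below this value and (18) above it. The weight of the shell is at most $C(1+i)^{2N}2^{-i}/(\ell_0\sqrt{\gamma_{\rm ext}})+C/L$. These weights sum to at most $C\min(1,s/\sqrt{\gamma_{\rm ext}})+o(1)$.
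- The modes with $k=0$ and $\kappa\ne0$ have weight $o(1)$, by (18) with $\ell=n=L$.

Adding the three groups proves (14).

## 6. Lower limit for $T_c$

Let $\mu=g\Lambda^2$, and suppose that $|t|\le\mu$ and that (13) holds. The first relation in (9) gives $(K+\mu)G\preceq\mathbb 1+2\mu G$. Multiplying by $(K+\mu)^{-1}$ and taking diagonal entries,
$$\bar\rho\le\bar\rho^0+2\mu L^{-3}\,{\rm Tr}\big[(K+\mu)^{-1}G\big]+o(1).$$
Since $G$ is a positive form, we may replace $K$ by $-\Delta$ in the trace. Since its entries are positive, we also have $\sum_jG((r,j),(0,j))\le f(r,0)$. The trace term is therefore at most
$$2\sum_{k,\kappa}\frac{\mu\,\nu(k,\kappa)}{\hat k^2+\mu}\le C\sum_{i\ge0}4^{-i}\,\nu\big(|k|\le2^i\sqrt\mu\big).$$
Using (14) and $\ln(1+2^ix)\le2^i\ln(1+x)$, we arrive at
$$\bar\rho\le\bar\rho^0+C_3(M_L+E)+o(1).\tag{19}$$

Put $t_*=2g(\bar\rho^0+2C_3E)$. By (10), $\bar\rho>\bar\rho^0+2C_3E$ at $t_*$, whereas $\bar\rho\to0$ as $t\to-\infty$. So there is a $t'<t_*$ at which $\bar\rho=\bar\rho^0+2C_3E$.

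We check that (19) applies at $t'$. Because $u_j\ge c$, there $\rho_{\max}\le C\Lambda$. Next, $t'<t_*\le Cg\Lambda\le\mu$. Finally, $t'\ge-\mu$ for large $L$, since otherwise (9) would give $\bar\rho\le\bar\rho^0+o(1)$. With $c_0$ small, (13) follows from (3).

Equation (19) then gives $M_L\ge E-o(1)$ at $t'$. By Ginibre's inequality the same holds for every $t\ge t_*$. There is thus long-range order for $\varepsilon\le\varepsilon_{\rm MF}-2g\bar\rho^0-4C_3gE$. This completes the proof of (4).

## 7. Dependence of $T_c$ on $N$

**Result.** *Under conditions (3), the two sides of eq. (2) differ by at most*
$$C\Big[gE+g\gamma_{\rm int}\ln\frac e{\gamma_{\rm int}}+\frac{(\delta_{\rm int}-\delta_{\rm ext})^2}{\gamma_{\rm int}}\Big].\tag{20}$$
*The last term is absent for $N=2$.*

To prove this, we use the standard expansion of the square-lattice Green function,
$$\int\frac{d^2k}{(2\pi)^2}\frac1{\hat k^2+\omega}=\frac1{4\pi}\ln\frac{32}\omega+O\big(\omega\ln(e+1/\omega)\big),$$
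at the eigenvalues $\omega\le C\gamma_{\rm int}$ of $h(\kappa)$.

The matrix $h(\kappa)$ is cyclic and tridiagonal, and $\det h(0)=0$. Therefore
$$\det h(\kappa)=(2-2\cos\kappa)\,\gamma_{\rm int}^{N-1}\gamma_{\rm ext},$$
whatever the values of the $\delta_j$. The integral of $\ln(2-2\cos\kappa)$ over a period vanishes, so
$$\frac1N\sum_j\rho_j^0=\frac1{4\pi}\Big[\ln32-\Big(1-\frac1N\Big)\ln\gamma_{\rm int}-\frac1N\ln\gamma_{\rm ext}\Big]+O\Big(\gamma_{\rm int}\ln\frac e{\gamma_{\rm int}}\Big).\tag{21}$$

Let $\vartheta=|\delta_{\rm int}-\delta_{\rm ext}|/\gamma_{\rm int}$. At $\vartheta=0$ the vector $u$ is constant, and $h(0)$ has a gap of at least $c\gamma_{\rm int}$. Finite-dimensional perturbation theory gives
$$\varepsilon_{\rm MF}=\delta_{\rm ext}+\Big(1-\frac1N\Big)(\delta_{\rm int}-\delta_{\rm ext})+O(\gamma_{\rm int}\vartheta^2),\qquad u_j^2=\frac1N+O(\vartheta).$$
Both corrections vanish for $N\le2$, where all planes are equivalent.

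Replacing $\bar\rho^0$ by the plain average (21) changes $2g\bar\rho^0$ by at most
$$Cg\vartheta\Lambda\le C\big(\gamma_{\rm int}\vartheta^2+g^2\Lambda^2/\gamma_{\rm int}\big).$$
Now apply (4) to $N$ and to $N=1$, subtract, and use (5). This proves (20). The cutoff term $\ln32$ cancels in the difference.

For example, fix $N\ge2$ and $\gamma_{\rm int}$, and take $\delta_{\rm int}=\delta_{\rm ext}$. Let $\gamma_{\rm ext}\to0$ with any $g\le\gamma_{\rm ext}$. Then $E=O(\ln\ln(1/\gamma_{\rm ext}))$, and the ratio of the two sides of eq. (2) tends to one.

The last term in (20) is needed, because for $N\ge3$ the uniform order parameter behind eq. (1) is only a trial function. For ILT with $\gamma_{\rm ext}/\gamma_{\rm int}\to0$, one has $\varepsilon_{\rm MF}/\gamma_{\rm int}\to2\cos[\pi/(N+1)]$, a form familiar from early interlayer theories. This differs from $2(1-1/N)$ already at $N=3$. In such cases one should use eq. (4) directly.

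## 8. A brief discussion of the experimental tests

At fixed Josephson couplings, the savings lower $\varepsilon$ on plane $j$ by $(\delta_{j-1}+\delta_j)/2$. Ginibre's inequality therefore gives, for every $g>0$ and without conditions (3),
$$\min_j\frac{\delta_{j-1}+\delta_j}2\le\varepsilon_c(\delta)-\varepsilon_c(\delta=0)\le\max_j\frac{\delta_{j-1}+\delta_j}2 .$$
For ILT the gain is exactly $2\gamma_{\rm ext}$ when $N=1$ and $\gamma_{\rm int}+\gamma_{\rm ext}$ when $N=2$. It is at most $2\gamma_{\rm int}$ for any $N$, provided $\gamma_{\rm ext}\le\gamma_{\rm int}$.

The limits of [1], including the estimate of about 1% for Bi-2212, thus survive fluctuations as limits on the *savings term*, given the fitted couplings. They do not limit the whole effect of pair tunneling on $T_c$, since eq. (2) contains a further term.

That term also affects the specific-heat test of [1]. A series with no savings at all has a mean-field jump proportional to $N/sT_c$, with $s$ the cell height. By eq. (2) it also obeys the $1-1/N$ law. The two signatures together can point to interlayer interactions, but they cannot establish interlayer energy savings.

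We have not evaluated $c_0$ or $C$, and we do not claim that any particular compound satisfies (3). For $\gamma_{\rm ext}\ll{\rm Gi}$ the error in (4) widens logarithmically. The limit of decoupled cells, where vortex unbinding takes over [5], is therefore not covered.

## 9. Conclusions

For the GL functional with interlayer energy savings and any number of planes per cell, we have proved that the susceptibility threshold and the onset of long-range order both lie within $O(gE)$ of the one-loop temperature. The bound is uniform in the couplings under conditions (3). The mean-field law (1) becomes eq. (2), with the error (20). Its new term arises because fluctuations depend on the Josephson couplings through their geometric mean, and it gives a $1-1/N$ growth of $T_c$ even without interlayer energy savings.
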